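\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Trees}{\mathcal{T}\kern-.5mm rees}

\begin{document}

\title[Non-classifiability up to Kakutani equivalence]{A Short Proof of Non-classifiability\\ Up To Kakutani Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerber and Kunde proved that Kakutani equivalence of ergodic
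measure-preserving transformations is a complete analytic set. We give a short
and self-contained proof. For each countably infinite locally finite group we
construct one cocycle, over a transformation of Feldman type, such that the skew
products with two ergodic actions of the group are Kakutani equivalent exactly
when the actions are conjugate. Trees are then encoded in actions of a group of
triangular matrices by elementary Fourier analysis. The same argument proves the
theorem of Foreman, Rudolph, and Weiss on isomorphism. A small modification
treats the equivalence of a transformation with its inverse.
\end{abstract}

\subjclass[2020]{Primary 37A20; Secondary 37A35, 37A05, 03E15}
\keywords{Kakutani equivalence, anti-classification, complete analytic, skew product}

\maketitle

\section{Introduction}\label{sec:intro}

The isomorphism problem of ergodic theory asks when two measure-preserving
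transformations are the same up to a change of coordinates. It has a
satisfactory answer for ergodic transformations with pure point spectrum
\cite{HN} and for Bernoulli shifts \cite{Or}. In general it has none. G.~Hjorth
\cite{Hj} showed that isomorphism is not a Borel relation, and M.~Foreman,
D.~Rudolph, and B.~Weiss \cite{FRW} showed that it is complete analytic already
on the space $\cE$ of ergodic transformations.

Kakutani equivalence is the coarser relation that identifies two ergodic
transformations if they have isomorphic first return maps. It describes ergodic
flows up to time change \cite{Kt}. J.~Feldman \cite{Fe} found the first
inequivalent transformations of zero entropy, and uncountable families followed
in the work of A.~Katok \cite{Ka} and of D.~Ornstein, Rudolph, and Weiss
\cite{ORW}. M.~Gerber and P.~Kunde \cite{GK} then determined the complexity of
the relation. Our purpose is to give a new proof of their result.

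\begin{theo}
The set of Kakutani equivalent pairs is a complete analytic subset of
$\cE\times\cE$. Consequently it is not Borel.
\end{theo}

The proof in \cite{GK} follows the plan of \cite{FRW} and writes a tree into the
words of a symbolic system. The words carry a tower of equivalence relations
with group actions, and they are built by iterated substitution of Feldman
patterns. Estimates in the $\overline f$ metric have to survive all of these
substitutions as well as finite coding. Uneven equivalences are excluded by one
argument, and even ones are analyzed by another, which uses a consistent
sequence of codes. We know of no shorter proof in the literature.

We keep the tree and the Feldman patterns apart. Our transformations are skew
products
\[
T_\alpha(x,y)=\bigl(Rx,\ \alpha(c(x))\,y\bigr),
\]
where $\alpha$ is an action of a locally finite group. The base $R$ and the
cocycle $c$ are fixed, and the tree enters only through $\alpha$. The cocycle is
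chosen so that $y$ is exactly periodic wherever a block of the base is being
repeated. For this reason the fiber does not affect the comparison of Feldman
patterns. A single counting argument, valid for even and uneven equivalences
alike, shows that a Kakutani equivalence preserves the type of the $n$-block
around a typical point for all large $n$. It follows that the equivalence
induces a conjugacy of the fiber actions. We are then free to choose a group for
which the conjugacy problem is easily seen to be complete analytic. Apart from
textbook measure theory, we use only the pointwise ergodic theorem, Fourier
series, and the completeness of the set of ill-founded trees.

Several ingredients come from earlier work. The patterns, and the fact that
patterns with different periods match badly, are due to Feldman \cite{Fe}.
Comparing their periods under a code goes back to \cite{ORW} and is central to
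\cite{GK}. The vector spaces over $\F_2$ attached to a tree, and the role of
parity, are taken from \cite{FRW}. They are also used for Cantor minimal systems
in \cite{DGKKK}. Skew products of the above form are known as Rokhlin cocycle
extensions \cite{LL}, and Lemma~\ref{lem:fiber} is an instance of the familiar
principle that an ergodic cocycle admits only constant equivariant maps.
Countable algebraic structures were encoded in actions of nonamenable groups in
\cite{To,ET,GL}, and Section~\ref{sec:trees} is an elementary relative of those
constructions. A. Fieldsteel and Rudolph \cite{FR} gave an earlier example of a
transformation with rigid Kakutani self-equivalences. What appears to be new is
the reduction of conjugacy of actions to Kakutani equivalence in
Proposition~\ref{prop:skew}, and its use to prove the theorem.

In Section~\ref{sec:inverse}, which is not needed for the theorem above, we also
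recover the result of \cite{GK} on transformations that are equivalent to their
inverses. We do not treat the smooth, real-analytic, and sigma-finite versions
proved there.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $[N]=\{0,\dots,N-1\}$. Null sets are ignored
when this causes no confusion.

\subsection{Transformations and actions}

Let $\cX$ be the group of invertible transformations of $[0,1]$ that preserve
Lebesgue measure. It is Polish in the weak topology, in which $T_k\to T$ means
that $f\circ T_k\to f\circ T$ in $L^2$ for every $f\in L^2$. The ergodic
elements form a $G_\delta$ subset $\cE$. Any other standard non-atomic
probability space is identified with $[0,1]$ by a fixed isomorphism. We write
$S\cong T$ if $S$ and $T$ are isomorphic.

By an \emph{action} of a countable group $\Gamma$ we mean an action by
homeomorphisms of a compact metric space $Y$ that preserve a Borel probability
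measure $\nu$. Let $\alpha$ and $\beta$ be actions on $(Y,\nu)$ and $(Y',\nu')$.
A measurable map $\theta:Y\to Y'$ is \emph{equivariant} if
$\theta\circ\alpha(\gamma)=\beta(\gamma)\circ\theta$ almost everywhere for every
$\gamma\in\Gamma$. The actions are \emph{conjugate} if there is an equivariant
isomorphism of the measure spaces. We write $\gamma y$ for $\alpha(\gamma)y$ when
the action is understood.

\subsection{Kakutani equivalence}

For a set $A$ of positive measure, $T_A$ denotes the first return map of $T$ to
$A$, with the normalized measure.

\begin{defn}
Ergodic transformations $T$ and $S$ are \emph{Kakutani equivalent}, written
$T\sim S$, if $T_A\cong S_B$ for some sets $A$ and $B$ of positive measure.
\end{defn}

Let $\phi:A\to B$ be an isomorphism from $T_A$ to $S_B$, and let $a$ and $b$ be
the measures of $A$ and $B$. We do not assume that $a=b$. For a typical $p\in A$,
let $\tau$ be the increasing map that sends the $k$th return time of $p$ to $A$
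to the $k$th return time of $\phi p$ to $B$, with $\tau(0)=0$. By the ergodic
theorem these two times are asymptotic to $k/a$ and $k/b$. Thus, along the times
$t\ge0$ with $T^tp\in A$,
\begin{equation}\label{eq:tau}
\phi(T^tp)=S^{\tau(t)}\phi p
\qquad\text{and}\qquad
\tau(t)=\lambda t+o(t),\quad\text{where }\lambda=a/b.
\end{equation}

\subsection{Analytic sets and trees}

A subset of a Polish space is \emph{analytic} if it is the projection of a Borel
subset of a product with another Polish space. An analytic set is \emph{complete
analytic} if every analytic subset of a zero-dimensional Polish space is its
preimage under a continuous map. Such a set is not Borel.

A \emph{tree} is a nonempty set $\cT\subseteq\N^{<\N}$ that is closed under
taking initial segments. The trees form a closed subspace $\Trees$ of
$\{0,1\}^{\N^{<\N}}$. The \emph{parent} of a nonempty sequence is obtained by
deleting its last term. An \emph{infinite branch} of $\cT$ is a sequence of nodes
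$s_n\in\cT\cap\N^n$, $n\in\N$, in which $s_n$ is the parent of $s_{n+1}$.

\begin{fact}[{\cite[Theorem 27.1]{Ke}}]\label{fact:trees}
The trees that have an infinite branch form a complete analytic subset of
$\Trees$.
\end{fact}

The upper bound in the main theorem is known (see \cite[Section 3.2]{GK2}). We
include a proof.

\begin{lem}\label{lem:analytic}
The set $\{(T,S)\in\cE\times\cE:T\sim S\}$ is analytic.
\end{lem}

\begin{proof}
For $0<a\le1$ let $T^{(a)}\in\cX$ be $T_{[0,a]}$, rescaled linearly to $[0,1]$.
Then $T\sim S$ if and only if there are $a,b\in(0,1]$ and $U,V\in\cX$ with
\begin{equation}\label{eq:analytic}
(UTU^{-1})^{(a)}=(VSV^{-1})^{(b)}.
\end{equation}
Indeed, given $\phi:A\to B$ as above, take $U$ with $UA=[0,a]$ and $V$ with
$V|_B=\frac ba\,U\phi^{-1}$. The converse is clear. For intervals
$I,J\subseteq[0,1]$ we have
\[
\operatorname{Leb}\bigl(I\cap (T^{(a)})^{-1}J\bigr)
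=\frac1a\sum_{k\ge1}\operatorname{Leb}\Bigl(\bigl(aI\cap T^{-k}(aJ)\bigr)\setminus
\bigcup_{0<i<k}T^{-i}[0,a]\Bigr),
\]
and each summand is continuous in $(a,T)$. These numbers, for intervals with
rational endpoints, determine $T^{(a)}$. Hence \eqref{eq:analytic} is a Borel
condition on $(T,S,a,b,U,V)$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Statement of results}

\begin{thm}\label{thm:main}
There is a continuous map $(\Psi_0,\Psi_1):\Trees\to\cE\times\cE$ with the
following properties.
\begin{enumerate}
\item If $\cT$ has an infinite branch, then $\Psi_0(\cT)\cong\Psi_1(\cT)$.
\item If $\Psi_0(\cT)\sim\Psi_1(\cT)$, then $\cT$ has an infinite branch.
\end{enumerate}
Hence Kakutani equivalence is a complete analytic subset of $\cE\times\cE$. So is
every analytic relation that lies between isomorphism and Kakutani equivalence.
\end{thm}

The theorem is the combination of two independent statements. Recall that a
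group is \emph{locally finite} if its finitely generated subgroups are finite.

\begin{prop}\label{prop:trees}
There are a countably infinite locally finite group $\Lambda$, a compact metric
probability space $(Y,\nu)$, and ergodic actions $\alpha^0_\cT,\alpha^1_\cT$ of
$\Lambda$ on $(Y,\nu)$, for $\cT\in\Trees$, such that
\begin{enumerate}
\item the map $(\cT,y)\mapsto\alpha^i_\cT(\gamma)y$ is continuous for all $i$ and
$\gamma$;
\item $\alpha^0_\cT$ and $\alpha^1_\cT$ are conjugate if and only if $\cT$ has an
infinite branch.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:skew}
Let $\Gamma$ be a countably infinite locally finite group. There are an
automorphism $R$ of a standard non-atomic probability space $(X,\mu)$ and a
measurable map $c:X\to\Gamma$ with the following property. For all ergodic
actions $\alpha,\beta$ of $\Gamma$, the skew products
\begin{equation}\label{eq:skew}
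T_\alpha(x,y)=\bigl(Rx,\ \alpha(c(x))y\bigr)
\end{equation}
and $T_\beta$ are ergodic for the product measures, and
\[
\alpha\text{ and }\beta\text{ are conjugate}
\iff T_\alpha\cong T_\beta\iff T_\alpha\sim T_\beta .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Gamma=\Lambda$ and $\Psi_i(\cT)=T_{\alpha^i_\cT}$. Properties (1) and (2)
follow from the two propositions. Suppose that $\cT_k\to\cT$, and let
$f(x,y)=f_1(x)f_2(y)$ with $f_1$ bounded and measurable and $f_2$ continuous.
Then $f\circ\Psi_i(\cT_k)\to f\circ\Psi_i(\cT)$ pointwise and boundedly, hence in
$L^2$. Such functions span a dense subspace of $L^2$, so $\Psi_i$ is continuous.
The last two assertions follow from Fact~\ref{fact:trees} and
Lemma~\ref{lem:analytic}.
\end{proof}

The second consequence is the following theorem of \cite{GK}, proved in
Section~\ref{sec:inverse}.

\begin{thm}\label{thm:inverse}
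There is a continuous injection $\Psi:\Trees\to\cE$ such that
$\Psi(\cT)\cong\Psi(\cT)^{-1}$ if $\cT$ has an infinite branch, and
$\Psi(\cT)\not\sim\Psi(\cT)^{-1}$ otherwise.
\end{thm}

\subsection{Outline of the proofs}

Proposition~\ref{prop:trees} is proved in Section~\ref{sec:trees}. A tree
determines two endomorphisms of a compact abelian group $K$, and each of them
lets triangular matrices with polynomial entries act on $K^\N$. Fourier analysis
turns a conjugacy of the actions into a map of characters that intertwines the
endomorphisms, and this map produces a branch.

Sections \ref{sec:construction}--\ref{sec:rigidity} prove
Proposition~\ref{prop:skew}. An orbit of $R$ is divided into $n$-blocks, each
with a type $w_n$. The type of an $(n+1)$-block prescribes how many times in a
row each $n$-block is repeated inside it. A Kakutani equivalence is almost
periodic along such a repetition, so it cannot shorten the repetitions by much.
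Neither can its inverse. It therefore preserves $w_{n+1}$ for large $n$. Since
the cocycle is built from the types, the equivalence respects the cocycle, and an
averaging argument extracts a conjugacy of the fibers.

\section{Trees and Group Actions}\label{sec:trees}

\subsection{The actions}

Let $V_n$ be the vector space over $\F_2$ with basis $\N^n$, and let $D$ be the
disjoint union of the $V_n$, $n\in\N$. This is a countable set. Let
$\partial:V_{n+1}\to V_n$ be the linear map that sends each basis vector to its
parent. Consider the compact group $K=\F_2^D$. Every $P\subseteq D\setminus V_0$
defines a continuous endomorphism $L_P$ of $K$ by
\[
(L_Pu)(d)=\begin{cases}u(\partial d)&\text{if }d\in P,\\
0&\text{otherwise.}\end{cases}
\]
The characters of $K$ are the functions $\chi_F(u)=(-1)^{\sum_{d\in F}u(d)}$ with
$F\subset D$ finite. Note that
\begin{equation}\label{eq:dual}
\chi_F\circ L_P=\chi_{F'}\quad\text{for some }F'\subseteq\partial(F\cap P).
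\end{equation}

For $n\ge1$ let $\Lambda_n$ be the set of upper triangular matrices
$(a_{ij})_{0\le i,j\le n}$ over the polynomial ring $\F_2[z]$ with $a_{ii}=1$ and
$\deg a_{ij}\le j-i$ for $i<j$. It is a finite set of invertible matrices that is
closed under multiplication, so it is a group. Extending the matrices by the
identity, we obtain an infinite locally finite group
$\Lambda=\bigcup_n\Lambda_n$. Let $Y=K^\N$ with Haar measure $\nu$. The formula
\[
\bigl(\alpha_P(\gamma)y\bigr)_i=\sum_j a_{ij}(L_P)\,y_j,\qquad
\gamma=(a_{ij})\in\Lambda,
\]
defines an action $\alpha_P$ of $\Lambda$ by continuous automorphisms of $Y$.
These preserve $\nu$. For $i<j$, let $e_{ij}$ be the map that adds $y_j$ to
$y_i$. It is given by the same elementary matrix in every action $\alpha_P$.

\begin{lem}\label{lem:fourier}
Let $I\subseteq\N$. If $f\in L^2(Y)$ satisfies $f\circ e_{ij}=f$ for all $i\in I$
and $j>i$, then $f$ depends only on the coordinates outside $I$. In particular,
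$\alpha_P$ is ergodic.
\end{lem}

\begin{proof}
Let $\psi(y)=\prod_k\psi_k(y_k)$ be a character of $Y$ with $\psi_i\ne1$ for some
$i\in I$. The characters $\psi(e_{ij}y)=\psi(y)\psi_i(y_j)$, $j>i$, are distinct,
and $f$ has the same Fourier coefficient at each of them as at $\psi$. By
Bessel's inequality this coefficient is zero.
\end{proof}

For a tree $\cT$ and $i\in\{0,1\}$, let $P_i(\cT)$ be the set of vectors in
$D\setminus V_0$ whose support is contained in $\cT$ and has cardinality congruent
to $i$ modulo $2$. We define
\[
\alpha^i_\cT=\alpha_{P_i(\cT)}.
\]
Whether a given vector lies in $P_i(\cT)$ depends on only finitely many nodes. So
$(\cT,u)\mapsto L_{P_i(\cT)}u$ is continuous, which gives part (1) of
Proposition~\ref{prop:trees}. We now prove the two directions of part (2).

\subsection{From branches to conjugacies}

Let $(s_n)$ be an infinite branch of $\cT$. Define $\pi(d)=d+s_n$ for $d\in V_n$.
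This is a permutation of $D$ that commutes with $\partial$ and exchanges
$P_0(\cT)$ and $P_1(\cT)$. Hence the automorphism $u\mapsto u\circ\pi$ of $K$
conjugates $L_{P_0(\cT)}$ to $L_{P_1(\cT)}$. Applied in every coordinate of $Y$,
it conjugates $\alpha^0_\cT$ to $\alpha^1_\cT$.

\subsection{From conjugacies to branches}

A \emph{ray} in $P$ is a sequence $d_0,d_1,\dots\in P$ with
$\partial d_{k+1}=d_k$ for all $k$.

\begin{lem}\label{lem:ray}
If $\alpha_P$ and $\alpha_Q$ are conjugate and $Q$ contains a ray, then $P$
contains a ray.
\end{lem}

\begin{proof}
Let $\theta=(\theta_0,\theta_1,\dots)$ be a conjugacy from $\alpha_P$ to
$\alpha_Q$. It commutes with every $e_{ij}$, so $\theta_k\circ e_{ij}=\theta_k$
whenever $i\ne k$. By Lemma~\ref{lem:fourier}, $\theta_k$ depends only on $y_k$.
We regard it as a measure-preserving map of $K$. Equivariance under the two
elementary matrices with $a_{01}=1$ and $a_{01}=z$ gives
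\begin{equation}\label{eq:additive}
\theta_0(u+v)=\theta_0(u)+\theta_1(v),\qquad
\theta_0(u+L_Pv)=\theta_0(u)+L_Q\theta_1(v)
\end{equation}
for almost every $(u,v)\in K^2$.

Let $\chi$ be a character of $K$. Since $\chi\circ\theta_0$ is a nonzero element
of $L^2(K)$, there is a character $\chi^*$ with
$\int\chi(\theta_0u)\chi^*(u)\,du\ne0$. Apply $\chi$ to \eqref{eq:additive},
multiply by $\chi^*(u)$, integrate in $u$, and cancel this integral. We obtain
\[
\chi^*(v)=\chi(\theta_1v),\qquad \chi^*(L_Pv)=\chi(L_Q\theta_1v)
\]
for almost every $v$. The first identity shows that $\chi^*$ is determined by
$\chi$, and that $\chi^*\ne1$ if $\chi\ne1$. The second then says that
$\chi^*\circ L_P=(\chi\circ L_Q)^*$.

Let $(d_k)$ be a ray in $Q$, so that
$\chi_{\{d_{k+1}\}}\circ L_Q=\chi_{\{d_k\}}$. Write
$\chi_{\{d_k\}}^*=\chi_{F_k}$. Then $F_0\ne\emptyset$ and
$\chi_{F_{k+1}}\circ L_P=\chi_{F_k}$, whence
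$F_k\subseteq\partial(F_{k+1}\cap P)$ by \eqref{eq:dual}. Starting from any
$d'_0\in F_0$, choose $d'_{k+1}\in F_{k+1}\cap P$ with $\partial d'_{k+1}=d'_k$.
Then $d'_1,d'_2,\dots$ is a ray in $P$.
\end{proof}

Suppose that $\alpha^0_\cT$ and $\alpha^1_\cT$ are conjugate. The zero vectors
form a ray in $P_0(\cT)$, so $P_1(\cT)$ contains a ray $(d_k)$. The support of
$d_0$ is nonempty, since it has odd cardinality. Each node in the support of $d_k$
is the parent of a node in the support of $d_{k+1}$, and all these nodes lie in
$\cT$. Hence $\cT$ has an infinite branch. This completes the proof of
Proposition~\ref{prop:trees}.\qed

\section{The Construction}\label{sec:construction}

Let $\Gamma$ be as in Proposition~\ref{prop:skew}. Write it as the union of a
strictly increasing sequence $\Gamma_1\subset\Gamma_2\subset\cdots$ of nontrivial
finite subgroups. Put $N_n=|\Gamma_n|$, so that $N_n\ge2^n$, and fix bijections
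$\gamma_n:[N_n]\to\Gamma_n$.

\subsection{The base transformation}

Define
\[
h_1=1,\qquad h_{n+1}=2h_nN_n^{N_{n+1}},\qquad X_n=[N_n]\times[h_n].
\]
(The factor $2$ is used only in Section~\ref{sec:inverse}.) We map
$(w_{n+1},t_{n+1})\in X_{n+1}$ to $(w_n,t_n)\in X_n$ by
\begin{equation}\label{eq:bond}
w_n=\lfloor t_{n+1}/r_n\rfloor\bmod N_n,\qquad t_n=t_{n+1}\bmod h_n,
\qquad\text{where }r_n=h_nN_n^{w_{n+1}}.
\end{equation}
Since $h_n$ divides $r_n$ and $N_nr_n$ divides $h_{n+1}$, the pair $(w_n,t_n)$ is
uniformly distributed on $X_n$ if $w_{n+1}$ is fixed and $t_{n+1}$ is uniformly
distributed. Let $X$ be the inverse limit of the $X_n$, and let $\mu$ be the
inverse limit of the uniform measures. We regard $x_n=(w_n,t_n)$ and $r_n$ as
functions on $X$. The $\sigma$-algebras generated by the $x_n$ increase to the
Borel $\sigma$-algebra.

Put $\xi_n=(w_k,\,t_k-t_n)_{k\ge n}$. A level set of $\xi_n$ is called an
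\emph{$n$-block}, and the value of $w_n$ on it is its \emph{type}. An $n$-block
has $h_n$ points, which we order by $t_n$. Each $(n+1)$-block is a concatenation
of $n$-blocks. For $k\ge n$, the terms of $\xi_n$ up to index $k$ are determined
by $(w_k,\lfloor t_k/h_n\rfloor)$, which is independent of $t_n=t_k\bmod h_n$. So
$t_n$ is independent of $\xi_n$.

If $t_n(x)<h_n-1$, let $Rx$ be the next point of the $n$-block of $x$. This does
not depend on $n$, and it maps $\{t_n<h_n-1\}$ onto $\{t_n>0\}$ preserving
measure. As $h_n\to\infty$, we obtain an automorphism $R$ of $(X,\mu)$. Any two
points of an orbit lie in the same $n$-block for all large $n$.

By \eqref{eq:bond}, the values of $w_n$ along an $(n+1)$-block spell the Feldman
pattern
\[
\bigl(0^{r_n}\,1^{r_n}\cdots(N_n-1)^{r_n}\bigr)^{h_{n+1}/(N_nr_n)}.
\]
We cut each $(n+1)$-block into intervals of length $r_n$, called
\emph{$n$-runs}, and into intervals of length $N_nr_n$, called
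\emph{$n$-cycles}. Finally, put $g_n=\gamma_n(w_n)$. We record the properties of
the construction that will be used.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The variable $t_n$ is uniform on $[h_n]$ and independent of
$\xi_n$. The variable $x_n$ is independent of $\xi_{n+1}$.
\item\label{B2} An $n$-run has length $r_n=h_nN_n^{w_{n+1}}$. Along it, $w_n$ is
constant and $x_n$ has period $h_n$. In an $n$-cycle, each value in $[N_n]$ is
taken by $w_n$ on exactly one run.
\item\label{B3} The variable $g_n$ is uniform on $\Gamma_n$ and is a function of
the first coordinate of $x_n$.
\end{enumerate}

\begin{lem}\label{lem:BC}
For almost every $x$ and all sufficiently large $n$,
\begin{enumerate}
\item the points $R^tx$ with $0\le t\le nr_n(x)/N_n$ lie in one $n$-run;
\item the points $R^tx$ with $0\le t\le nr_n(x)$ lie in one $n$-cycle.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{B1}, each statement fails on a set of measure at most
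$n/N_n\le n2^{-n}$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{The skew products}

Let $G_n=g_1g_2\cdots g_{n-1}$, with $G_1$ the identity. Define
\[
c(x)=G_n(Rx)\,G_n(x)^{-1}
\]
for any $n$ such that $x$ and $Rx$ lie in the same $n$-block. The choice of $n$
is immaterial, because $g_k$ is constant on $n$-blocks for $k\ge n$.

Given an action $\alpha$ on $(Y,\nu)$, define $T_\alpha$ by \eqref{eq:skew}. We
view functions on $X$ as functions on $X\times Y$, and we lift blocks, runs, and
cycles to the orbits of $T_\alpha$. By the definition of $c$, the function
\[
y_n(x,y)=G_n(x)^{-1}y
\]
is constant on $n$-blocks. Now $y=G_{n+1}y_{n+1}$, where $G_{n+1}$ is a function
of $x_n$. Together with \ref{B2}, this gives the key property of the cocycle:
\begin{equation}\label{eq:periodic}
\text{along an $n$-run of $T_\alpha$, the pair $(x_n,y)$ has period $h_n$.}
\end{equation}

\begin{lem}\label{lem:fiber}
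Let $\alpha$ and $\beta$ be actions on $Y$ and $Y'$. Suppose that
$\Theta:X\times Y\to Y'$ is measurable and
\[
\Theta(T_\alpha(x,y))=\beta(c(x))\,\Theta(x,y)\quad\text{almost everywhere.}
\]
Then $\Theta(x,y)=\theta(y)$ almost everywhere, for some equivariant map
$\theta:Y\to Y'$. In particular, $T_\alpha$ is ergodic if $\alpha$ is.
\end{lem}

\begin{proof}
Let $W$ be the Polish space of measurable maps $Y\to Y'$, modulo null sets, with
convergence in measure. The group $\Gamma$ acts on $W$ by the homeomorphisms
$\gamma\cdot\theta=\beta(\gamma)\circ\theta\circ\alpha(\gamma)^{-1}$, and its
fixed points are the equivariant maps. The measurable map $u:X\to W$ given by
$u(x)=\Theta(x,\cdot)$ satisfies $u(Rx)=c(x)\cdot u(x)$. Hence
$u_n=G_n^{-1}\cdot u$ is constant on $n$-blocks, that is, it is a function of
$\xi_n$.

Fix $n\ge2$. By \ref{B1} and \ref{B3}, the variable $g_n$ is independent of
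$\xi_{n+1}$. Both are functions of $\xi_n$, which is independent of $x_{n-1}$.
So $x_{n-1}$, $g_n$, and $\xi_{n+1}$ are mutually independent. We have
\[
u=(G_ng_n)\cdot u_{n+1},
\]
where $G_n\in\Gamma_n$ is a function of $x_{n-1}$ and $g_n$ is uniform on
$\Gamma_n$. Therefore the conditional law of $u$ given $x_{n-1}$ is the average
of the $\Gamma_n$-translates of the law of $u_{n+1}$. Thus $u$ is independent of
$x_{n-1}$ and its law is $\Gamma_n$-invariant. Since this holds for every $n$,
the map $u$ is almost everywhere equal to a constant, and the constant is fixed
by $\Gamma$.

For the last assertion, let $\Theta$ be the indicator function of a
$T_\alpha$-invariant set, and let $\beta$ be the trivial action on $\{0,1\}$.
\end{proof}

\section{Matching Feldman Patterns}\label{sec:feldman}

A \emph{match} between two finite orbit segments $I$ and $J$ is a sequence of
pairs $(p_1,q_1),(p_2,q_2),\dots$ in $I\times J$ such that both the $p_j$ and the
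$q_j$ are strictly increasing in time. The segments are allowed to overlap.
Suppose that $I$ is cut into $k$ intervals and $J$ into $k'$ intervals. Call an
interval of $I$ and an interval of $J$ \emph{linked} if they contain the two
members of a matched pair. Then
\begin{equation}\label{eq:linked}
\text{there are at most $k+k'$ linked pairs of intervals.}
\end{equation}
Indeed, as we run through the match, the sum of the indices of the two intervals
increases whenever the pair of intervals changes.

The following is our version of Feldman's estimate \cite{Fe}.

\begin{lem}\label{lem:match}
Let $m<n$ and $\ell\ge h_n$. Consider a match between two orbit segments of
length at most $\ell$, in which every pair $(p,q)$ satisfies $w_m(p)=w_m(q)$ and
$w_n(p)\ne w_n(q)$. Then the match has at most $24\cdot2^{-m}\ell$ pairs.
\end{lem}

\begin{proof}
For each matched pair $(p,q)$ there is an $i$ with $m\le i<n$ such that
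\begin{equation}\label{eq:level}
w_i(p)=w_i(q)\quad\text{and}\quad w_{i+1}(p)\ne w_{i+1}(q).
\end{equation}
We fix $i$ and count the pairs that satisfy \eqref{eq:level}. Write $h=h_{i+1}$
and $N=N_i$. Each segment meets at most $\ell/h+2\le3\ell/h$ of the
$(i+1)$-blocks. By \eqref{eq:linked}, at most $6\ell/h$ pairs of $(i+1)$-blocks
are linked.

Consider two linked $(i+1)$-blocks of different types. Their $i$-runs have
lengths $r<r'$, and $r'\ge Nr$ by \ref{B2}. Cut the block with the shorter runs
into its $h/(Nr)$ cycles, and cut the other block into its $h/r'\le h/(Nr)$ runs.
By \eqref{eq:linked}, at most $2h/(Nr)$ pairs consisting of a cycle and a run are
linked. On the run $w_i$ is constant, and in the cycle it takes that value
exactly $r$ times. So the two blocks carry at most $2h/N$ matched pairs with
equal $w_i$.

Hence at most $12\ell/N_i\le12\cdot2^{-i}\ell$ pairs satisfy \eqref{eq:level}.
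Summing over $i\ge m$ proves the lemma.
\end{proof}

\section{Kakutani Equivalence Implies Conjugacy}\label{sec:rigidity}

Let $\alpha$ and $\beta$ be ergodic actions on $(Y,\nu)$ and $(Y',\nu')$. Put
$T=T_\alpha$ and $S=T_\beta$, and let $\phi:A\to B$ be an isomorphism from $T_A$
to $S_B$. We use the notation $a,\lambda,\tau$ of \eqref{eq:tau}, and we fix an
integer $k$ with $k\lambda>1$.

\subsection{The types are preserved}

\begin{lem}\label{lem:types}
For almost every $p\in A$ we have $w_n(\phi p)=w_n(p)$ for all sufficiently
large $n$.
\end{lem}

\begin{proof}
Since we may replace $\phi$ by $\phi^{-1}$, it suffices to show that
$w_{n+1}(\phi p)\ge w_{n+1}(p)$ for all large $n$.

Choose $m$ with $72\lambda2^{-m}<a/2$. Define $F=w_m\circ\phi$ on $A$ and $F=-1$
outside $A$. As $F$ takes finitely many values, there are an index $n_0$ and a
measurable function $F'$ of $(x_{n_0},y)$ such that the set $E=\{F\ne F'\}$ has
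measure less than $a/4$. Take $p\in A$ such that \eqref{eq:tau} holds, the
forward orbit of $p$ visits $A$ and $E$ with the correct frequencies, and the
conclusions of Lemma~\ref{lem:BC} hold at $p$ and at $\phi p$. Almost every
$p\in A$ has these properties.

Suppose that $w_{n+1}(\phi p)<w_{n+1}(p)$ for infinitely many $n$. We let $n$
tend to infinity through these values, and put
\[
r=r_n(\phi p)\le r_n(p)/N_n,\qquad \ell=kr.
\]
Then $\ell$ is a multiple of $h_n$, so $\ell\to\infty$.

By Lemma~\ref{lem:BC}(1), for large $n$ the points $T^tp$ with $0\le t<2\ell$ lie
in one $n$-run. Once $n\ge n_0$, it follows from \eqref{eq:periodic} that
\begin{equation}\label{eq:Fperiodic}
F'(T^tp)=F'(T^{t+\ell}p)\qquad\text{for }0\le t<\ell.
\end{equation}
Let $H$ be the set of $t\in[\ell]$ with $T^tp\in A\setminus E$ and
$T^{t+\ell}p\notin E$. There are $(a+o(1))\ell$ visits to $A$ before time $\ell$.
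For large $n$ there are fewer than $\varepsilon\ell$ visits to $E$ before time
$2\ell$, for some fixed $\varepsilon<a/2$, and each of them excludes at most one
$t$. Hence $|H|\ge a\ell/2$ for large $n$.

For $t\in H$, \eqref{eq:Fperiodic} gives $F(T^{t+\ell}p)=F(T^tp)\ne-1$. Thus
$T^{t+\ell}p\in A$, and the two points
\begin{equation}\label{eq:pairs}
S^{\tau(t)}\phi p\qquad\text{and}\qquad S^{\tau(t+\ell)}\phi p
\end{equation}
have the same value of $w_m$. By \eqref{eq:tau},
$|\tau(s)-\lambda s|=o(\ell)$ uniformly over the return times $s<2\ell$. So for
large $n$ and all $t\in H$,
\[
\tau(t+\ell)-\tau(t)=(k\lambda+o(1))\,r>r
\qquad\text{and}\qquad
\tau(t+\ell)+1\le3\lambda\ell\le nr.
\]
By Lemma~\ref{lem:BC}(2) at $\phi p$, the points \eqref{eq:pairs} lie in the same
$n$-cycle. They lie in different runs of it, so they have different values of
$w_n$.

As $\tau$ is increasing, the pairs \eqref{eq:pairs} for $t\in H$ form a match of
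an orbit segment of length at most $3\lambda\ell$ with itself. Since
$3\lambda\ell\ge r\ge h_n$, Lemma~\ref{lem:match} yields
\[
a\ell/2\le|H|\le72\lambda2^{-m}\ell .
\]
This contradicts the choice of $m$.
\end{proof}

\subsection{Recovering the action}

\begin{lem}\label{lem:conj}
Suppose that for almost every $p\in A$ we have $g_n(\phi p)=g_n(p)$ for all
sufficiently large $n$. Then $\alpha$ and $\beta$ are conjugate.
\end{lem}

\begin{proof}
For a typical $p=(x,y)\in X\times Y$, choose a point $q\in A$ on the orbit of $p$
and consider the sequence
\[
G_n(p)\,y_n(\phi q)\in Y'.
\]
For large $n$ we have $g_n(p)=g_n(q)=g_n(\phi q)$. Since $G_{n+1}=G_ng_n$ and
$y_{n+1}=g_n^{-1}y_n$, the sequence is eventually constant. Call its eventual
value $\Theta(p)$. Another choice of $q$ moves $\phi q$ along its $S$-orbit, which
does not change $y_n(\phi q)$ for large $n$. So $\Theta$ is a well-defined
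measurable map. Using the same $q$ for $p$ and $Tp$, we see that
$\Theta(Tp)=\beta(c(x))\Theta(p)$. By Lemma~\ref{lem:fiber},
$\Theta(x,y)=\theta(y)$ for an equivariant map $\theta:Y\to Y'$. In the same way,
$\phi^{-1}$ yields an equivariant map $\theta':Y'\to Y$.

Let $p=(x,y)\in A$ be typical and write $\phi p=(x',y')$. Let $\delta\in\Gamma$
be the eventual value of $G_n(x)G_n(x')^{-1}$. Taking $q=p$ in the definition of
$\Theta$, and arguing likewise for $\phi^{-1}$, we get
\begin{equation}\label{eq:delta}
\theta(y)=\delta y',\qquad\theta'(y')=\delta^{-1}y.
\end{equation}

If $Z\subset Y'$ is an invariant null set, then \eqref{eq:delta} shows that
$\theta(y)\notin Z$ for almost every $p\in A$. So the invariant set
$\theta^{-1}Z$ does not have full measure, and by ergodicity it is null. Every
null set is contained in an invariant one, so $\theta_*\nu\ll\nu'$. As
$\theta_*\nu$ is invariant and $\nu'$ is ergodic, $\theta_*\nu=\nu'$. By symmetry
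$\theta'_*\nu'=\nu$.

Finally, \eqref{eq:delta} gives $\theta'(\theta y)=\delta\,\theta'(y')=y$ for
almost every $p\in A$. The set $\{y:\theta'(\theta y)=y\}$ is therefore an
invariant set of positive measure, and hence of full measure. By symmetry
$\theta\circ\theta'$ is the identity as well. Thus $\theta$ is a conjugacy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:skew}]
The skew products are ergodic by Lemma~\ref{lem:fiber}. A conjugacy $\theta$ from
$\alpha$ to $\beta$ gives the isomorphism $(x,y)\mapsto(x,\theta y)$ from
$T_\alpha$ to $T_\beta$, and isomorphic transformations are Kakutani equivalent.
Suppose that $T_\alpha\sim T_\beta$. Since $g_n=\gamma_n(w_n)$,
Lemma~\ref{lem:types} verifies the hypothesis of Lemma~\ref{lem:conj}. Hence
$\alpha$ and $\beta$ are conjugate.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{An Application: Transformations and Their Inverses}\label{sec:inverse}

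To prove Theorem~\ref{thm:inverse} we make the base reversible, by traversing
every second cycle backwards. Let $\Gamma=\Lambda\times\Lambda$ and
$\Gamma_n=\Lambda_n\times\Lambda_n$, and let $\sigma$ be the automorphism of
$\Gamma$ that exchanges the two factors. Keep the definitions of $N_n$,
$\gamma_n$, and $h_n$. Now let $X_n=[2N_n]\times[h_n]$, with coordinates
$x_n=(v_n,t_n)$, and put
\[
w_n=\min(v_n,\,2N_n-1-v_n)\in[N_n],\qquad r_n=h_nN_n^{w_{n+1}}.
\]
In place of \eqref{eq:bond} we use
\[
v_n=\lfloor t_{n+1}/r_n\rfloor\bmod2N_n,\qquad t_n=t_{n+1}\bmod h_n .
\]
This respects the uniform measures, because $2N_nr_n$ divides $h_{n+1}$. We define
$X$, $\mu$, the blocks, and $R$ as before, with
$\xi_n=(v_k,\,t_k-t_n)_{k\ge n}$. Runs and cycles still have lengths $r_n$ and
$N_nr_n$. On an $n$-cycle, either $v_n<N_n$ and $w_n$ increases from run to run,
or $v_n\ge N_n$ and $w_n$ decreases. Put
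\[
g_n=\begin{cases}\gamma_n(w_n)&\text{if }v_n<N_n,\\
\sigma(\gamma_n(w_n))&\text{if }v_n\ge N_n,\end{cases}
\]
and define $G_n$, $c$, and $T_\alpha$ by the same formulas as before.

Properties \ref{B1}--\ref{B3} still hold. The proofs of
Lemmas~\ref{lem:BC}--\ref{lem:conj} use only these properties and the block
structure. They involve neither the order of the runs in a cycle nor the formula
for $g_n$. Hence those lemmas remain valid as stated.

\begin{lem}\label{lem:orientation}
Proposition~\ref{prop:skew} holds for the new $R$ and $c$.
\end{lem}

\begin{proof}
We use the notation of Section~\ref{sec:rigidity}. Since $g_n$ is a function of
$v_n$, we only have to show that $v_n(\phi p)=v_n(p)$ for almost every $p\in A$
and all large $n$. By Lemma~\ref{lem:types} there is an $m$ for which the set
\[
A'=\{q\in A:w_n(\phi q)=w_n(q)\text{ for all }n\ge m\}
\]
has positive measure. Let $p\in A$ be typical and let $n\ge m$ be large. Then
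$w_n(\phi p)=w_n(p)$, and $r_n(\phi p)=r_n(p)$. Call the latter number $r$. By the
ergodic theorem, $q=T^tp\in A'$ for some $t$ with $kr\le t<2kr$. For large $n$,
both $t$ and $\tau(t)$ lie between $r$ and $nr$. By Lemma~\ref{lem:BC}(2), the
point $q$ lies in a later run of the $n$-cycle of $p$, and $\phi q$ lies in a
later run of the $n$-cycle of $\phi p$. Now
\[
w_n(q)-w_n(p)=w_n(\phi q)-w_n(\phi p).
\]
This number is positive exactly when $v_n(p)<N_n$, and also exactly when
$v_n(\phi p)<N_n$. Since $w_n(\phi p)=w_n(p)$, we conclude that
$v_n(\phi p)=v_n(p)$.
\end{proof}

\begin{lem}\label{lem:reverse}
For every action $\alpha$ of $\Gamma$ we have
$T_\alpha^{-1}\cong T_{\alpha\circ\sigma}$.
\end{lem}

\begin{proof}
The involutions $(v_n,t_n)\mapsto(2N_n-1-v_n,\ h_n-1-t_n)$ preserve $w_n$. They
are compatible with the maps $X_{n+1}\to X_n$, because
\[
\lfloor(h_{n+1}-1-t_{n+1})/r_n\rfloor
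=h_{n+1}/r_n-1-\lfloor t_{n+1}/r_n\rfloor\equiv-1-v_n\pmod{2N_n}.
\]
So they define a measure-preserving involution $\iota$ of $X$. It satisfies
$R\iota R=\iota$ and $G_n\circ\iota=\sigma\circ G_n$. For large $n$ it follows
that
\[
c(\iota Rx)=G_n(\iota x)\,G_n(\iota Rx)^{-1}=\sigma(c(x))^{-1}.
\]
Therefore $J(x,y)=(\iota x,y)$ satisfies $T_{\alpha\circ\sigma}JT_\alpha=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $\alpha_\cT$ be the action of $\Gamma$ on $Y\times Y$ in which the first
factor of $\Gamma$ acts on the first coordinate by $\alpha^0_\cT$ and the second
factor acts on the second coordinate by $\alpha^1_\cT$. This action is ergodic.
Put $\Psi(\cT)=T_{\alpha_\cT}$. The map $\Psi$ is continuous by the argument given
for Theorem~\ref{thm:main}. By Lemmas~\ref{lem:orientation}
and~\ref{lem:reverse}, each of the statements $\Psi(\cT)\cong\Psi(\cT)^{-1}$ and
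$\Psi(\cT)\sim\Psi(\cT)^{-1}$ is equivalent to the conjugacy of $\alpha_\cT$ and
$\alpha_\cT\circ\sigma$.

If $\theta$ conjugates $\alpha^0_\cT$ to $\alpha^1_\cT$, then
$(y,y')\mapsto(\theta^{-1}y',\theta y)$ conjugates $\alpha_\cT$ to
$\alpha_\cT\circ\sigma$. Conversely, consider the action of
$\Lambda\times\{1\}$ on the $\sigma$-algebra of sets that are invariant under
$\{1\}\times\Lambda$. It is $\alpha^0_\cT$ in the case of $\alpha_\cT$, and it is
$\alpha^1_\cT$ in the case of $\alpha_\cT\circ\sigma$. So $\alpha_\cT$ and
$\alpha_\cT\circ\sigma$ are conjugate if and only if $\alpha^0_\cT$ and
$\alpha^1_\cT$ are. By Proposition~\ref{prop:trees}, this happens if and only if
$\cT$ has an infinite branch.

It remains to check injectivity. If $\Psi(\cT)=\Psi(\cT')$, then
Lemma~\ref{lem:fiber}, applied to the projection onto the fiber, shows that
$\alpha_\cT$ and $\alpha_{\cT'}$ agree almost everywhere. By continuity they agree
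everywhere. Hence $L_{P_1(\cT)}=L_{P_1(\cT')}$, and so $P_1(\cT)=P_1(\cT')$. The
nonempty sequences in a tree are exactly the basis vectors in its set $P_1$. Thus
$\cT=\cT'$.
\end{proof}

\begin{thebibliography}{DGKKK}

\bibitem[DGKKK]{DGKKK} K. Deka, F. Garc\'{\i}a-Ramos, K. Kasprzak, P. Kunde, and
D. Kwietniak, \emph{The conjugacy and flip conjugacy problem for Cantor minimal
systems}, arXiv:2609.14656.

\bibitem[ET]{ET} I. Epstein and A. T\"ornquist, \emph{The Borel complexity of von
Neumann equivalence}, arXiv:1109.2351.

\bibitem[Fe]{Fe} J. Feldman, \emph{New $K$-automorphisms and a problem of
Kakutani}, Israel J. Math. \textbf{24} (1976), 16--38.

\bibitem[FR]{FR} A. Fieldsteel and D. Rudolph, \emph{An ergodic transformation
with trivial Kakutani centralizer}, Ergodic Theory Dynam. Systems \textbf{12}
(1992), 459--478.

\bibitem[FRW]{FRW} M. Foreman, D. Rudolph, and B. Weiss, \emph{The conjugacy
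problem in ergodic theory}, Ann. of Math. (2) \textbf{173} (2011), 1529--1586.

\bibitem[GL]{GL} E. Gardella and M. Lupini, \emph{The complexity of conjugacy,
orbit equivalence, and von Neumann equivalence of actions of nonamenable groups},
arXiv:1708.01327.

\bibitem[GK1]{GK} M. Gerber and P. Kunde, \emph{Non-classifiability of ergodic
flows up to time change}, Invent. Math. \textbf{239} (2025), 527--619;
arXiv:2109.06086.

\bibitem[GK2]{GK2} M. Gerber and P. Kunde, \emph{Non-classifiability of Kolmogorov
diffeomorphisms up to isomorphism}, arXiv:2307.13823.

\bibitem[HN]{HN} P. Halmos and J. von Neumann, \emph{Operator methods in classical
mechanics, II}, Ann. of Math. (2) \textbf{43} (1942), 332--350.

\bibitem[Hj]{Hj} G. Hjorth, \emph{On invariants for measure preserving
transformations}, Fund. Math. \textbf{169} (2001), 51--84.

\bibitem[Kak]{Kt} S. Kakutani, \emph{Induced measure preserving transformations},
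Proc. Imp. Acad. Tokyo \textbf{19} (1943), 635--641.

\bibitem[Kat]{Ka} A. Katok, \emph{Monotone equivalence in ergodic theory}, Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 104--157.

\bibitem[Ke]{Ke} A. Kechris, \emph{Classical Descriptive Set Theory}, Graduate
Texts in Mathematics 156, Springer, 1995.

\bibitem[LL]{LL} M. Lema\'nczyk and E. Lesigne, \emph{Ergodicity of Rokhlin
cocycles}, J. Anal. Math. \textbf{85} (2001), 43--86.

\bibitem[Or]{Or} D. Ornstein, \emph{Bernoulli shifts with the same entropy are
isomorphic}, Adv. Math. \textbf{4} (1970), 337--352.

\bibitem[ORW]{ORW} D. Ornstein, D. Rudolph, and B. Weiss, \emph{Equivalence of
measure preserving transformations}, Mem. Amer. Math. Soc. \textbf{37} (1982),
no.~262.

\bibitem[To]{To} A. T\"ornquist, \emph{Localized cohomology and some applications
of Popa's cocycle super-rigidity theorem}, arXiv:0711.0158.

\end{thebibliography}

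\end{document}
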